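\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\v}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}
\newcommand{\df}{\operatorname{def}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\allowdisplaybreaks

\begin{document}

\title{Dense minors from average degree: above one half and below three quarters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hendrey, Norin, Steiner and Turcotte studied the largest edge density that can be guaranteed for a $t$-vertex minor of a graph with average degree at least $t-1$. They showed that it lies asymptotically between $\sqrt2-1$ and $\frac34$. We improve both bounds. There is an absolute constant $\varepsilon>0$ such that, for every $t\geq2$, every such graph has a $t$-vertex minor with at least $\left(\frac12+\varepsilon\right)\binom t2$ edges. On the other hand, $\frac34$ is not the correct value, since no more than $(0.747+o(1))\binom t2$ edges can be guaranteed.
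\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. A \emph{minor} of $G$ is any graph that can be produced from $G$ by deleting vertices, deleting edges and contracting edges.

Hadwiger's conjecture \cite{Had} asserts that graphs of chromatic number at least $t$ have a $K_t$ minor. A recent preprint \cite{OAI} presents counterexamples, while Norin and Steiner have shown that the statement holds up to a constant factor in the chromatic number; see \cite{WY} for an account of these developments. Norin and Seymour \cite{NS} proposed a relaxation in which the minor must have $t$ vertices but need not be complete, and asked how many edges it can be guaranteed to have.

Every graph of chromatic number at least $t$ has a subgraph of average degree at least $t-1$, so it is natural to ask the same question under this weaker hypothesis. A lemma of Mader \cite{Mad67,Mad68} gives $\frac14\binom t2$ edges. Hendrey, Norin, Steiner and Turcotte \cite{HNST} raised this to $(\sqrt2-1-o(1))\binom t2$, and gave several families of graphs, including large $k$-trees with $k\approx\frac t2$, in which $\left(\frac34+o(1)\right)\binom t2$ cannot be exceeded. To our knowledge, neither bound has been improved since. They also observed that their method, which applies Mader's lemma and then looks only at subgraphs, cannot give a constant larger than $\frac12$.

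Our main result passes this barrier. It is proved in Section~\ref{sec:lower}.

\begin{restatable}{thm}{mainthm}\label{thm:main}
There exists $\varepsilon>0$ such that, for every integer $t\geq2$, every graph of average degree at least $t-1$ has a minor with $t$ vertices and at least $\left(\frac12+\varepsilon\right)\binom t2$ edges.
\end{restatable}

The constant $\varepsilon$ is very small and we do not compute it. The first part of the argument gives the following explicit bound.

\begin{restatable}{thm}{halfthm}\label{thm:half}
For every integer $t\geq2$, every graph of average degree at least $t-1$ has a minor with $t$ vertices and more than $\frac12\binom t2$ edges.
\end{restatable}

The main new tool is Lemma~\ref{lem:link}. It says that in a suitably minimal graph, two dense sets are joined by enough disjoint paths to be glued into a minor on $t$ vertices, unless the graph splits into two small pieces.

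Since many different examples in \cite{HNST} give the value $\frac34$, one might expect this value to be the truth. In Section~\ref{sec:upper} we show that it is not.

\begin{restatable}{thm}{upperthm}\label{thm:upper}
For every positive integer $t$, there is a graph of average degree at least $t$ in which every minor with $t$ vertices has at most $(0.747+o(1))\binom t2$ edges.
\end{restatable}

\subsection{Notation}
We write $\v(G)$, $\e(G)$ and $\delta(G)$ for the number of vertices, the number of edges and the minimum degree of $G$. The open and closed neighbourhoods of a vertex $u$ are $N(u)$ and $N[u]$. When the ambient graph $H$ is clear, a function of graphs applied to a set $X\subseteq V(H)$ refers to the induced subgraph $H[X]$, as in $\e(X)$ and $\delta(X)$.

A \emph{separation} of $H$ is a pair $(A,B)$ with $A\cup B=V(H)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. An \emph{$X$--$Y$ path} is a path that meets $X$ exactly in its first vertex and $Y$ exactly in its last vertex. Thus a vertex of $X\cap Y$ forms a trivial $X$--$Y$ path and lies on no other. By Menger's theorem, the maximum number of disjoint $X$--$Y$ paths equals the minimum order of a separation $(A,B)$ with $X\subseteq A$ and $Y\subseteq B$.

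Finally, averaging over all subsets shows that for $1\leq m\leq|Y|$,
\begin{equation}\label{eq:sample}
\text{some $Y'\subseteq Y$ with $|Y'|=m$ satisfies}\quad 2\e(Y')\geq\delta(Y)\frac{m(m-1)}{|Y|}.
\end{equation}

\section{Lower bound}\label{sec:lower}

We first develop the linking tools, then prove Theorem~\ref{thm:half}, and finally prove Theorem~\ref{thm:main}.

\subsection{Critical graphs}
Fix integers $t\geq2$ and $s\geq t-1$ and a real number $D$. Let $h=\lfloor s/2\rfloor+1$, so that $s/2<h\leq s$. The \emph{deficit} of a graph $F$ is
\[
\df(F)=s\,\v(F)-2\e(F),
\]
and $F$ is \emph{rich} if $\df(F)\leq D$. A graph $H$ is \emph{critical} if it is rich, $\v(H)>t$, and no proper minor of $H$ with at least $t$ vertices is rich. Every rich graph with at least $t$ vertices has either a rich minor with exactly $t$ vertices or a critical minor.

A set $X\subseteq V(H)$ is \emph{full} if each of its vertices has at least $h$ neighbours in $X$. The empty set is full, and a union of full sets is full. Our first lemma is Mader's contraction argument \cite{Mad67}.

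\begin{lem}\label{lem:mader}
If $H$ is critical, then $\df(H)>D-2$ and $N[u]$ is full for every $u\in V(H)$.
\end{lem}
\begin{proof}
Deleting an isolated vertex lowers the deficit, so $H$ has no isolated vertex. Deleting an edge raises the deficit by $2$, which gives the first assertion. Contracting an edge $uv$ changes the deficit by $2|N[u]\cap N(v)|-s$, and this must be positive. Hence every $v\in N(u)$ has at least $h$ neighbours in $N[u]$, and then so does $u$.
\end{proof}

Using an additive constant such as $D$ to exclude small separations also goes back to Mader \cite{Mad72}; a rooted version appears in the work of Thomas and Wollan \cite{TW}. In the next lemma we exclude separations of much larger order, by replacing one side with a rich set that it contains.

\begin{lem}\label{lem:link}
Let $H$ be critical and let $X,Y\subseteq V(H)$ be rich sets with $|X|,|Y|<t$. Then at least one of the following holds.
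\begin{enumerate}[label=(\arabic*)]
\item\label{link1} There are at least $|X|+|Y|-t$ disjoint $X$--$Y$ paths.
\item\label{link2} There is a separation $(A,B)$ of $H$ with $|A|,|B|<t$. Moreover, if $X$ and $Y$ are full, then so are $A$ and $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that the maximum number $k$ of disjoint $X$--$Y$ paths is less than $|X|+|Y|-t$. Take $k$ such paths and a separation $(A,B)$ of order $k$ with $X\subseteq A$ and $Y\subseteq B$. Each path has exactly one vertex in $S=A\cap B$, and each vertex of $S$ is on one of the paths. Note that $A\neq V(H)$, because $|Y|>k$.

Suppose that $|A|\geq t$. Then $\df(A)>D\geq\df(H)$. Since $\df(H)=\df(A)+\df(B)-\df(S)$, it follows that $\df(B)<\df(S)$. Contract the part of each path between $X$ and $S$ to a single vertex, and delete all other vertices of $A\setminus X$. The resulting minor $M$ has $|X|+|B|-k$ vertices. It contains copies of $H[X]$ and $H[B]$ that share $k$ vertices and at most $\e(S)$ edges. Therefore
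\[
\df(M)\leq\df(X)+\df(B)-\df(S)<D.
\]
Also $\v(M)\geq|X|+|Y|-k>t$, and $\v(M)<\v(H)$ because $|X|<|A|$. This contradicts criticality. So $|A|<t$, and by symmetry $|B|<t$.

Every vertex of $S\setminus X$ has a neighbour in $A\setminus B$, namely its predecessor on its path. Hence $A=X\cup\bigcup_{u\in A\setminus B}N[u]$, which is full if $X$ is, by Lemma~\ref{lem:mader}. The same applies to $B$.
\end{proof}

The paths in outcome \ref{link1} will mostly be used as follows.

\begin{lem}\label{lem:glue}
Let $X,Y\subseteq V(H)$ be joined by at least $|X|+|Y|-t$ disjoint $X$--$Y$ paths, and suppose that $|X|\leq t\leq m\leq|X\cup Y|$. Then $H$ has a minor $M$ that consists of $H[X]$, a set $W$ of $m-|X|$ further vertices, and edges incident with $W$, such that every vertex of $W$ has degree at least $\delta(Y)$ in $M$. In particular,
\[
2\e(M)\geq2\e(X)+|W|\,(2\delta(Y)-|W|).
\]
\end{lem}
\begin{proof}
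We may assume that all the trivial paths are among the given ones. Since $|X\cap Y|\leq|X|+|Y|-m\leq|X|+|Y|-t$, we can select exactly $|X|+|Y|-m$ of the paths, including the trivial ones. Let $W$ be the set of vertices of $Y$ on no selected path. Contract each selected path to its first vertex, and keep only the edges of $H[X]$ and the edges of $H[Y]$ incident with $W$. At least $|W|\delta(Y)-\binom{|W|}2$ edges are incident with $W$.
\end{proof}

\subsection{Reaching one half}
In this subsection $D=(s-h)t$, so a graph $F$ is rich exactly when
\[
2\e(F)\geq s(\v(F)-t)+ht .
\]
Every full set with at most $t$ vertices is then rich. We begin by dealing with outcome \ref{link2} of Lemma~\ref{lem:link}.

\begin{lem}\label{lem:twosides}
Let $H$ be a rich graph with $\v(H)>t$. If $H$ has a separation $(A,B)$ such that $A$ and $B$ are full and $|A|,|B|<t$, then $H$ has a $t$-vertex subgraph of average degree greater than $s/2$.
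\end{lem}
\begin{proof}
Let $z=\v(H)-t$, $w=t-|A|$ and $w'=t-|B|$. Then $y=|B\setminus A|=w+z$ and $y'=|A\setminus B|=w'+z$. Let $d$ and $d'$ be the average degrees of $H[B\setminus A]$ and $H[A\setminus B]$, and put $x=\max\{d-h,0\}$ and $x'=\max\{d'-h,0\}$. We cannot have both $wx>y'x'$ and $w'x'>yx$, as this would give $ww'>yy'$. By symmetry we may assume that $wx\leq y'x'$. Summing degrees in $H[A]$, we obtain
\[
2\e(A)\geq h|A|+y'x'\geq h(t-w)+w(d-h).
\]

Let $W$ be a uniformly random $w$-element subset of $B\setminus A$, and let $p=w/y$. Note that $(1-p)w=pz$. An edge between $A$ and $B\setminus A$ lies in $H[A\cup W]$ with probability $p$, and an edge inside $B\setminus A$ does so with probability $p\frac{w-1}{y-1}=p-\frac{pz}{y-1}$. Using $d\leq y-1$, we get
\begin{align*}
\mathbb E[2\e(A\cup W)]&=(1-p)\,2\e(A)+p\,2\e(H)-pz\frac{yd}{y-1}\\
&\geq(1-p)(ht-2hw+wd)+p(sz+ht)-pz(d+1)\\
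&=ht-pz(2h-s+1).
\end{align*}
Now $pz=\frac{wz}{w+z}\leq\frac y4<\frac t4$ and $2h-s\geq1$. So the last expression is greater than
\[
ht-\frac t4(2h-s+1)=\frac{st}2+\frac t4(2h-s-1)\geq\frac{st}2.\qedhere
\]
\end{proof}

As in \cite{HNST}, we now grow a union of closed neighbourhoods until the next one no longer fits into $t$ vertices. At that point we glue the next neighbourhood on, instead of sampling from it. Only $s=t-1$ is needed for Theorem~\ref{thm:half}, but larger values of $s$ will be used afterwards.

\begin{lem}\label{lem:grow}
Let $G$ be a rich graph with $n\geq t$ vertices that has no $t$-vertex minor of average degree greater than $s/2$. Then there are an integer $w\geq1$, a minor $H$ of $G$ with $\v(H)>t$, and full sets $X,Y\subseteq V(H)$ such that
\[
|X|=t-w\qquad\text{and}\qquad t<|Y|<s+2-\frac{(s-h)w}n .
\]
\end{lem}
\begin{proof}
A rich graph on $t$ vertices has average degree at least $h>s/2$, so $G$ has a critical minor $H$. Let $X$ be a largest full set in $H$ with at most $t$ vertices, and let $w=t-|X|$. By hypothesis $w\geq1$. The number of vertices outside $X$ is $q=\v(H)-t+w$, and $2\leq q\leq n$. By Lemma~\ref{lem:mader}, the sum of their degrees is at most
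\[
2\e(H)-h|X|<s(\v(H)-t)+ht+2-h(t-w)=sq+2-(s-h)w.
\]
So some $v\notin X$ has degree less than $s+1-(s-h)w/n$. The set $Y=N[v]$ is full, and it remains to show that $|Y|>t$.

Suppose not. The choice of $X$ gives $|Y|\leq|X|$ and $|X\cup Y|>t$. In particular $|X|>h$, so $w\leq t-h-1<h$. Both $X$ and $Y$ are rich, so Lemma~\ref{lem:link} applies, and Lemma~\ref{lem:twosides} excludes outcome \ref{link2}. Now Lemma~\ref{lem:glue} gives a $t$-vertex minor $M$ with
\[
2\e(M)\geq h(t-w)+w(2h-w)\geq ht,
\]
contrary to the hypothesis.
\end{proof}

\halfthm*
\begin{proof}
Take $s=t-1$. A graph of average degree at least $t-1$ has at least $t$ vertices and is rich. No integer $|Y|$ satisfies $t<|Y|<t+1$, so by Lemma~\ref{lem:grow} the graph has a $t$-vertex minor of average degree greater than $(t-1)/2$.
\end{proof}

Taking $s$ slightly larger than $t$ gives more when the graph has only $O(t)$ vertices.

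\begin{lem}\label{lem:bounded}
Let $0<\gamma<\frac12$ and $N\geq1$, and let $t$ be sufficiently large in terms of $\gamma$ and $N$. If $G$ has $n$ vertices, where $t\leq n\leq Nt$, and
\[
2\e(G)\geq(t-1)n-\left(\tfrac12-\gamma\right)t^2,
\]
then $G$ has a $t$-vertex minor with at least $\left(\frac12+\frac{\gamma}{20N^2}\right)\binom t2$ edges.
\end{lem}
\begin{proof}
Let $\eta=\gamma/(2N)$ and $s=\lfloor(1+\eta)t\rfloor$, so that $h\geq(1+\eta)t/2$. We need a $t$-vertex minor of average degree at least $\left(1+\frac\eta{5N}\right)\frac{t-1}2$. For large $t$,
\[
s(n-t)+ht\leq sn-\frac{st}2+t\leq tn-\frac{(1-\gamma)t^2}2+t\leq2\e(G),
\]
so $G$ is rich. A $t$-vertex minor of average degree greater than $s/2$ would suffice, so we may take $w$, $H$, $X$ and $Y$ as in Lemma~\ref{lem:grow}.

If $w\leq\eta t/2$, then any $t$-element superset of $X$ induces a graph of average degree at least $h(1-\eta/2)\geq(1+\eta/4)t/2$. If $w>\eta t/2$, then for large $t$,
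\[
t<|Y|<s+2-\left(\frac s2-1\right)\frac\eta{2N}\leq s\left(1-\frac\eta{5N}\right).
\]
By \eqref{eq:sample}, $H[Y]$ has a $t$-vertex subgraph of average degree at least $h(t-1)/|Y|\geq\left(1+\frac\eta{5N}\right)\frac{t-1}2$.
\end{proof}

\subsection{Passing one half}
It remains to reduce to graphs with $O(t)$ vertices. This is the purpose of the next lemma, whose proof we first outline. In a very large critical graph there is a full set of about $t$ vertices. Unless this set is essentially a disjoint union of two cliques, we can glue on a few vertices and contract a matching to obtain a rich minor. If it is such a union, we find a third approximate clique and use it to create edges between the first two.

\begin{lem}\label{lem:smallcritical}
There exist $\gamma\in\left(0,\frac12\right)$, $N\geq1$ and $t_0$ such that, if $t\geq t_0$, $s=t-1$ and $D=\left(\frac12-\gamma\right)t^2$, then every critical graph has at most $Nt$ vertices.
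\end{lem}
\begin{proof}
Suppose not. Then for every integer $i\geq3$ there is, with $\gamma=1/i$ and some $t\geq i^2$, a critical graph $H$ with $\v(H)>i^2t$. All objects below depend on $i$, asymptotic notation refers to $i\to\infty$, and we take $i$ to be large.

Write $\|X\|=|X|/t$ and
\[
\varphi(F)=\frac{t\,\v(F)-2\e(F)}{t^2}.
\]
Any graph with $\varphi\leq\frac12-\gamma$ is rich. Since $H$ is critical and $\v(H)>2t$,
\begin{equation}\label{eq:star}
\varphi(M)>\tfrac12-\gamma\quad\text{for every minor $M$ of $H$ with $t\leq\v(M)\leq2t$.}
\end{equation}
If a minor $M$ has fewer than $t$ vertices, then a sequence of deletions and contractions from $H$ to $M$ passes through a $t$-vertex graph with at least $\e(M)$ edges. Hence \eqref{eq:star} implies that
\begin{equation}\label{eq:star2}
2\e(M)\leq\left(\tfrac12+o(1)\right)t^2\quad\text{for every minor $M$ of $H$ with $\v(M)=(1+o(1))t$.}
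\end{equation}

We record four further facts. First, outcome \ref{link1} of Lemma~\ref{lem:link} always holds, because $\v(H)>2t$. So Lemma~\ref{lem:glue} applies to any two rich sets of fewer than $t$ vertices whose union has at least $m\geq t$ vertices.

Second, if $M$ is obtained from $H[X]$ by adding $wt$ vertices, each of degree at least $dt$ in $M$, then
\begin{equation}\label{eq:add}
\varphi(M)\leq\varphi(X)+w(1-2d+w).
\end{equation}

Third, call a vertex $v$ \emph{low} if $\|N[v]\|\leq1+\gamma$. By Lemma~\ref{lem:mader} we have $\df(H)>0$, so the average of $\|N[v]\|$ is at most $1$. Hence there are at least $\frac\gamma{1+\gamma}\v(H)>10t$ low vertices.

Fourth, as $h\geq t/2$, every full set $Y$ has $\varphi(Y)\leq\|Y\|/2$. Suppose that $\eta=o(1)$ is positive, that $\eta t$ is an integer, and that $\gamma=o(\eta^2)$. We claim that
\begin{equation}\label{eq:shrink}
\begin{gathered}
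\text{every full set $Y$ with $\|Y\|\leq1+o(\eta^2)$ has a subset $Y'$ with}\\
\|Y'\|=\min\{\|Y\|,1-\eta\}\quad\text{and}\quad\varphi(Y')\leq\tfrac12-\gamma .
\end{gathered}
\end{equation}
If $\|Y\|\leq1-\eta$, take $Y'=Y$. Otherwise \eqref{eq:sample}, together with $1/t\leq\gamma$, gives a subset with
\[
\varphi(Y')\leq1-\eta-\tfrac12(1-\eta)^2+o(\eta^2)=\tfrac12-\tfrac12\eta^2+o(\eta^2).
\]
In either case $Y'$ omits at most $2\eta t$ vertices of $Y$, so $\delta(Y')\geq\left(\frac12-2\eta\right)t$.

\begin{claim}\label{cl:base}
There is a full set $X$ with $\|X\|=1+o(1)$.
\end{claim}
Let $X$ be a largest full set with $\|X\|\leq1+6\gamma$, and let $Y=N[v]$ for a low vertex $v\notin X$. Then $|Y|\leq|X|$ and $\|X\cup Y\|>1+6\gamma$. So $w=1-\|X\|$ is less than $\frac12-3\gamma$. If $w\geq3\gamma$, then $X$ and $Y$ are rich, and Lemma~\ref{lem:glue} and \eqref{eq:add} give a $t$-vertex minor $M$ with
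\[
\varphi(M)\leq\tfrac12(1-w)+w^2=\tfrac12-w\left(\tfrac12-w\right)\leq\tfrac12-3\gamma\left(\tfrac12-3\gamma\right)\leq\tfrac12-\gamma .
\]
This contradicts \eqref{eq:star}. So $w<3\gamma$, which proves the claim.

\smallskip
Call a set $K$ a \emph{near-clique} if each of its vertices has $o(t)$ non-neighbours in $K$. Here and below, bounds on all vertices of a set are uniform over that set.

\begin{claim}\label{cl:two}
Every full set $X$ with $\|X\|=1+o(1)$ contains disjoint near-cliques $A$ and $B$, each with $\left(\frac12+o(1)\right)t$ vertices, such that every vertex of either set has $o(t)$ neighbours in the other.
\end{claim}
Choose $\eta$ tending to $0$ so slowly that $\gamma$ and $\|X\|-1$ are $o(\eta^2)$, and such that $r=\eta t$ is an integer. Let $X'\subseteq X$ be given by \eqref{eq:shrink}, so that $|X'|=t-r$.

We first find a minor $M$ that consists of $H[X']$, a set $W$ of $2r$ further vertices and edges incident with $W$, in which every vertex of $W$ has degree at least $t/2-6r$. Suppose that some low vertex $v\notin X$ has $|N[v]\setminus X|\geq4r$. Let $Y'\subseteq N[v]$ be given by \eqref{eq:shrink}. Then $|X'\cup Y'|\geq t+r$, and Lemma~\ref{lem:glue} with $m=t+r$ provides $M$. If there is no such vertex, then every low vertex outside $X$ has at least $t/2-6r$ neighbours in $X'$, and any $2r$ of them can serve as $W$. In both cases, \eqref{eq:add} gives $\varphi(M)\leq\frac12+28\eta^2$.

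Call an edge of $H[X']$ \emph{cheap} if its ends have fewer than $t/2-20r$ common neighbours in $X'$. Suppose that some $r$ cheap edges form a matching, and contract them one at a time in $M$. When an edge is contracted, each common neighbour of its ends is an original common neighbour in $X'$, a vertex of $W$, or one of at most $r-1$ previously contracted vertices. So each contraction loses at most $t/2-17r$ edges. The resulting minor has $t$ vertices and satisfies
\[
\varphi\leq\tfrac12+28\eta^2-\eta+2\eta\left(\tfrac12-17\eta\right)=\tfrac12-6\eta^2,
\]
contrary to \eqref{eq:star}. Hence some set of fewer than $2r$ vertices meets every cheap edge.

The graph $H[X']$ has minimum degree at least $\left(\frac12-o(1)\right)t$. By \eqref{eq:star2}, its average degree is at most $\left(\frac12+o(1)\right)t$. So all but $o(t)$ of its vertices have degree $\left(\frac12+o(1)\right)t$. Deleting $o(t)$ vertices, we obtain $X''\subseteq X'$ such that, in $H[X'']$, every vertex has degree $\left(\frac12+o(1)\right)t$ and the ends of every edge have at least $\left(\frac12-o(1)\right)t$ common neighbours.

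Let $A$ be the neighbourhood of any vertex in $H[X'']$. Every vertex of $A$ has at least $\left(\frac12-o(1)\right)t$ neighbours in $A$. So $A$ is a near-clique, and each of its vertices has $o(t)$ neighbours in $X''\setminus A$. Consequently, all but $o(t)$ vertices of $X''\setminus A$ have $o(t)$ neighbours in $A$. These vertices form a set $B$ of size $\left(\frac12+o(1)\right)t$, and their degrees force $B$ to be a near-clique. This proves the claim.

\smallskip
Fix $X$ as in Claim~\ref{cl:base}, and fix $A,B\subseteq X$ as in Claim~\ref{cl:two}.

\begin{claim}\label{cl:third}
After passing to a subsequence, there is a near-clique $K$ with $\lfloor t/6\rfloor$ vertices that is disjoint from $A\cup B$.
\end{claim}
Fewer than $t/2$ vertices outside $A$ have at least $0.3t$ neighbours in $A$. Otherwise $A$ together with $\lceil t/2\rceil$ of them would induce a graph with $2\e\geq(0.55-o(1))t^2$, contrary to \eqref{eq:star2}. The same holds for $B$. So there is a low vertex $v\notin A\cup B$ with fewer than $0.3t$ neighbours in each of $A$ and $B$. Let $Y=N[v]$. Every vertex of $A\cup B$ has at most $(0.3+o(1))t$ neighbours in $Y\cap(A\cup B)$. It follows, whether or not $Z$ meets $A\cup B$, that
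\begin{equation}\label{eq:private}
\|Z\setminus(A\cup B)\|\geq0.2-o(1)\quad\text{for every non-empty $Z\subseteq Y$ with $\delta(Z)\geq\left(\tfrac12-o(1)\right)t$.}
\end{equation}
It therefore suffices to find a near-clique with $\left(\frac12+o(1)\right)t$ vertices in $Y$.

Let $y=\|Y\|$, so that $\frac12\leq y\leq1+\gamma$. By \eqref{eq:shrink}, we can delete $o(t)$ vertices from $X$ and $Y$ to obtain rich sets $X'$ and $Y'$ with fewer than $t$ vertices. By \eqref{eq:private} with $Z=Y$, we have $|X'\cup Y'|\geq t$. Apply Lemma~\ref{lem:glue} with $m=t$, this time keeping $H[Y']$ and adding vertices of $X'$. By \eqref{eq:add}, the resulting minor satisfies
\[
\varphi\leq\frac y2+(1-y)^2+o(1)=\tfrac12-(1-y)\left(y-\tfrac12\right)+o(1).
\]
By \eqref{eq:star}, we may pass to a subsequence on which $y\to\frac12$ or $y\to1$. In the first case $Y$ is itself a near-clique. In the second case Claim~\ref{cl:two} applies to $Y$. This proves the claim.

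\smallskip
We now use $K$ to join $A$ to $B$. Call a set $S\subseteq A\cup B$ \emph{linked} if it is the set of first vertices of a family of disjoint $(A\cup B)$--$K$ paths. Let $q=\lfloor t/40\rfloor$, and let $B'\subseteq B$ have $\lfloor2t/5\rfloor$ vertices. The sets $A\cup B'$ and $A\cup K$ are rich, since
\[
\varphi(A\cup B')\leq\tfrac9{10}-\tfrac14-\tfrac4{25}+o(1)=0.49+o(1),\qquad
\varphi(A\cup K)\leq\tfrac23-\tfrac14-\tfrac1{36}+o(1)<0.4 .
\]
By Lemma~\ref{lem:link}, they are joined by at least $\left(\frac9{10}+\frac23-1-o(1)\right)t$ disjoint paths. At most $|A|$ of these meet $A$, so at least $\left(\frac1{15}-o(1)\right)t$ of them run from $B'$ to $K$ and avoid $A$. Starting each such path at its last vertex in $B$, we see that $B$ contains a linked set of size $2q$. By symmetry, so does $A$.

In any digraph, the sets of vertices that can be joined by disjoint directed paths to a fixed target set are the independent sets of a matroid \cite{Per}. Orient each edge of $H$ in both directions and delete the arcs entering $A\cup B$. With target set $K$, this shows that the linked sets are the independent sets of a matroid on $A\cup B$. So a linked set of $q$ vertices of $B$ can be augmented by $q$ vertices of $A$.

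Contract each of the corresponding $2q$ paths to its first vertex. As $K$ is a near-clique, we obtain a minor on $A\cup B$ with at least $q^2-o(t^2)$ edges between $A$ and $B$. It has $(1+o(1))t$ vertices and satisfies
\[
2\e\geq\left(\tfrac14+\tfrac14+\tfrac1{800}-o(1)\right)t^2,
\]
which contradicts \eqref{eq:star2}.
\end{proof}

The main theorem, recalled here, follows by combining these results.

\mainthm*
\begin{proof}
Let $\gamma$ and $N$ be given by Lemma~\ref{lem:smallcritical}, and let $t_1$ be large enough that Lemmas~\ref{lem:bounded} and~\ref{lem:smallcritical} apply for all $t\geq t_1$. Suppose that $t\geq t_1$, and take $s=t-1$ and $D=\left(\frac12-\gamma\right)t^2$. A graph of average degree at least $t-1$ is rich and has at least $t$ vertices. By Lemma~\ref{lem:smallcritical}, it has a rich minor with between $t$ and $Nt$ vertices. By Lemma~\ref{lem:bounded}, it then has a $t$-vertex minor with at least $\left(\frac12+\frac\gamma{20N^2}\right)\binom t2$ edges. The inequality in Theorem~\ref{thm:half} is strict, so it covers the finitely many $t<t_1$ once $\varepsilon$ is small enough.
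\end{proof}

\section{Upper bound}\label{sec:upper}

This section contains the proof of Theorem~\ref{thm:upper}. One of the constructions in \cite{HNST} consists of a central clique completely joined to many disjoint outer cliques. We enlarge the central clique and make each join a random bipartite graph of density $\frac34$. We choose the sizes so that a dense minor must use one outer clique and a part of another. The spare vertices of the second outer clique are then too few to repair all of its missing edges to the centre.

The bipartite graph comes from a union bound of the kind used for complete minors of random graphs in \cite{BCE}.

\begin{lem}\label{lem:random}
Let $u$ be a sufficiently large multiple of $50$, and let $C$ and $P$ be disjoint sets with $|C|=0.36u$ and $|P|=0.46u$. There is a bipartite graph $J$ with parts $C$ and $P$ and the following properties.
\begin{enumerate}[label=(\arabic*)]
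\item We have $\e(J)\geq\frac34|C||P|-u^{7/4}$.
\item\label{rand2} Let $C'\subseteq C$ and let $\mathcal B$ be a family of disjoint non-empty subsets of $P$. Then at least $|C'|\sum_{B\in\mathcal B}4^{-|B|}-u^{7/4}$ pairs $(c,B)\in C'\times\mathcal B$ are such that $c$ has no neighbour in $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Include each possible edge independently with probability $\frac34$. Each quantity to be bounded is a sum of at most $u^2$ independent indicator variables, and the required bound is its mean minus $u^{7/4}$. By Hoeffding's inequality \cite{Hoe}, each bound fails with probability at most $\exp(-2u^{3/2})$. There are at most $2^u(u+1)^u$ choices of $C'$ and $\mathcal B$, so with positive probability none fails.
\end{proof}

We will need one numerical estimate. Let $a=0.0226/0.18$ and $b=0.0226/0.28$, and define
\[
g(x)=\min_{\ell\in\mathbb Z}\max\{a(x-0.46\ell),\ b(0.46\ell-x)\}.
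\]
Since $x\mapsto\max\{ax,-bx\}$ is subadditive, so is $g$. The function $g$ has period $0.46$ and is linear on each of $[0,0.18]$ and $[0.18,0.46]$, with $g(0)=0$ and $g(0.18)=0.0226$.

\begin{lem}\label{lem:numerical}
If $0\leq x\leq0.15$, then $0.28x-x^2\geq g(x)$. If $0.15\leq x\leq y\leq0.46$ and $z\geq\max\left\{\frac{7x-3y}{16},\frac{10x-3y}{64}\right\}$, then
\[
0.28x-x^2+2(y-0.1)z\geq g(x).
\]
\end{lem}
\begin{proof}
The first statement holds because $a<0.13$. For the second, replace $z$ by $\frac{7x-3y}{16}$ when $y\leq2x$ and by $\frac{10x-3y}{64}$ when $y\geq2x$. On each of these ranges the left-hand side is then concave in $y$. So it suffices to consider $y=x$, $y=0.46$, and $y=2x$ when $x\leq0.23$. The resulting functions of $x$ are as follows.
\[
\begin{array}{l|l|cccc}
&&x=0.15&x=0.18&x=0.23&x=0.46\\\hline
y=x&0.23x-0.5x^2&0.02325&0.0252&0.02645&0\\
y=2x&0.2675x-0.75x^2&0.02325&0.02385&0.02185&\\
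y=0.46\geq2x&0.3925x-x^2-0.015525&0.02085&0.022725&0.02185&\\
y=0.46\leq2x&0.595x-x^2-0.0621&&&0.02185&0\\\hline
&g(x)&<0.019&0.0226&<0.019&0
\end{array}
\]
Each of the four functions is concave, and is at least $g$ at the listed points of its domain. Since $g$ is linear between consecutive listed points, the lemma follows.
\end{proof}

Let $G_{u,r}$ be the graph consisting of disjoint cliques $C,P_1,\dots,P_r$, where $|C|=0.36u$ and $|P_i|=0.46u$, together with a copy of $J$ between $C$ and each $P_i$. Recall that a minor is described by disjoint connected \emph{branch sets}, one for each of its vertices, and that two of its vertices can be adjacent only if some edge joins their branch sets.

\begin{lem}\label{lem:count}
Every $u$-vertex minor of $G_{u,r}$ has at most $(0.747+o(1))u^2/2$ edges, where the $o(1)$ term tends to $0$ as $u\to\infty$, uniformly in $r$.
\end{lem}
\begin{proof}
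We show that at least $(0.253-o(1))u^2$ ordered pairs of distinct branch sets have no edge between them. Call a branch set \emph{inner} if it meets $C$, and \emph{outer} otherwise. Let there be $(0.36-j)u$ inner sets, so that $j\geq0$. Each outer set lies in a single $P_i$. Let $\mathcal B_i$ be the family of outer sets in $P_i$, and put
\[
x_i=\frac{|\mathcal B_i|}u,\qquad y_i=\frac1u\sum_{B\in\mathcal B_i}|B|,\qquad z_i=\frac1u\sum_{B\in\mathcal B_i}4^{-|B|},\qquad\sigma=\sum_ix_i=0.64+j.
\]
We have $x_i\leq y_i\leq0.46$ and $z_i\leq x_i/4$. Every positive integer $k$ satisfies $4^{-k}\geq\frac{7-3k}{16}$ and $4^{-k}\geq\frac{10-3k}{64}$. So Lemma~\ref{lem:numerical} applies to $(x_i,y_i,z_i)$ whenever $x_i\geq0.15$.

Outer sets in different cliques are non-adjacent, which accounts for $\left(\sigma^2-\sum_ix_i^2\right)u^2$ ordered pairs. Now fix $i$. At most $ju$ inner sets have more than one vertex in $C$, and at most $(0.46-y_i)u$ inner sets meet $P_i$. So at least $(y_i-0.1-2j)u$ inner sets avoid $P_i$ and have exactly one vertex in $C$. Such a set is adjacent to $B\in\mathcal B_i$ only if that vertex has a neighbour in $B$. By Lemma~\ref{lem:random}\ref{rand2}, the number of ordered non-adjacent pairs consisting of an inner set and a member of $\mathcal B_i$ is at least
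\[
2(y_i-0.1-2j)z_iu^2-2u^{7/4}\geq\bigl(2(y_i-0.1)z_i-jx_i-o(1)\bigr)u^2 .
\]

We use this bound only for the indices with $x_i\geq0.15$, of which there are at most six. By Lemma~\ref{lem:numerical}, the total number of ordered non-adjacent pairs, divided by $u^2$, is at least
\[
\sigma^2-0.28\sigma-j\sigma+\sum_ig(x_i)-o(1)=0.36\sigma+\sum_ig(x_i)-o(1).
\]
Since $g$ is subadditive and its slope is never below $-b$, we have $\sum_ig(x_i)\geq g(0.64+j)\geq0.0226-bj$. As $b<0.36$, the total is at least $0.2304+0.0226-o(1)=0.253-o(1)$.
\end{proof}

It remains only to choose $u$ and $r$.

\upperthm*
\begin{proof}
We may assume that $t$ is large. Let $u$ be the least positive multiple of $50$ with $u-6u^{3/4}>t$, so that $u=(1+o(1))t$. As $r\to\infty$, the average degree of $G_{u,r}$ tends to
\[
|P|-1+\frac{2\e(J)}{|P|}\geq0.46u-1+0.54u-5u^{3/4}>t.
\]
Fix $r$ so that the average degree is at least $t$. Every $t$-vertex minor of $G_{u,r}$ is a subgraph of a $u$-vertex minor of $G_{u,r+u}$, obtained by adding vertices of the new cliques. The result now follows from Lemma~\ref{lem:count}.
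\end{proof}

\section{Concluding remarks}

Let $\alpha$ be the largest constant such that average degree at least $t-1$ forces a $t$-vertex minor with $(\alpha-o(1))\binom t2$ edges. Our results give
\[
\tfrac12<\alpha\leq0.747.
\]
So $\alpha$ is neither the limit of the subgraph method nor the value given by $k$-trees. We have not determined $\alpha$, and the remaining gap is large. We do not claim that the construction in Section~\ref{sec:upper} is optimal.

The main loss in the lower bound comes from Lemma~\ref{lem:smallcritical}, which we can prove only for very small $\gamma$ and very large $N$. By Lemma~\ref{lem:bounded}, any explicit values of these two parameters would give an explicit improvement on $\frac12$. Finally, Theorem~\ref{thm:main} applies to every graph of chromatic number at least $t$, so it also gives the lower bound $\left(\frac12+\varepsilon\right)\binom t2$ for the question of Norin and Seymour \cite{NS}.

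\end{document}
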